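\documentclass{article}
\usepackage{geometry,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\MI}{\mathrm{MI}}
\title{Bell's Theorem, Measurement Dependence and Fractal Invariant Sets: Optimal Supermeasured Models of Quantum Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Invariant Set Theory accounts for the violation of Bell inequalities, deterministically and locally, by declaring some combinations of hidden variables and settings unlawful. We determine how much of state space such a ``supermeasured'' theory has to exclude. For any number of quantum systems of total dimension $D$, any state and any local measurements, we construct an exact model in which a fraction at least $D^{-1/2}$ is lawful. For two $d$-level systems the best fraction that can be guaranteed is $(\kappa+o(1))(\ln d)^2/d$, where $\kappa\approx2.102$ is an explicit constant. Equivalently, the largest ratio of quantum to classical winning probability in a two-player game is $(1+o(1))\,d/(\kappa\ln^2d)$, which had been known only to within a factor of order $\ln^2d$. For $N$ systems of dimension $d$, we exhibit an experiment for which every deterministic local model needs $\frac N2\ln d-O(N\ln\ln d)$ nats of information between hidden variables and settings. The worst-case cost of determinism and locality is therefore, asymptotically, half a bit per qubit. The same quantity controls the Hausdorff dimension of a $p$-adic invariant set that reproduces quantum statistics.
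\end{abstract}

\section{Introduction}

Bell's theorem assumes that the variables which determine the outcomes of an experiment are statistically independent of its settings. Brans \cite{Brans} showed that without this assumption the singlet correlations have a deterministic local model. Hall \cite{Hall10} later found that the assumption need hardly be relaxed at all. As he puts it \cite{Hall16},
\begin{quote}
less than $1/15$ bits of prior correlation suffice for a local model of the singlet state of two qubits.
\end{quote}

Palmer's Invariant Set Theory (IST) turns this possibility into a physical proposal \cite{Palmer21}. The universe is taken to evolve on a fractal invariant set, and combinations of hidden variables and settings that fall in its gaps are unlawful. Such a theory is called supermeasured \cite{HHP}. Palmer argues that, with amplitudes restricted to a finite set $\mathbb C_p$, it reproduces quantum correlations while remaining deterministic and locally causal. The proposal has since been developed \cite{Palmer23,Palmer26} and disputed \cite{Sen}. This work leaves open how large the gaps must be, and whether their cost stays small beyond a pair of qubits.

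Our aim is to answer that question for finite-dimensional quantum mechanics as a whole, with explicit models and matching lower bounds. In Section \ref{gaps} we define the size of the gaps, relate it to nonlocal games and to mutual information, and state the main theorem. In Section \ref{universal} we build a model for any number of systems. In Section \ref{gauss} we build a better one for two systems, and in Section \ref{complex} we prove that it is asymptotically optimal, constant included.

Could some other violation of Statistical Independence be much cheaper? In Section \ref{ring} we show that it could not. In Section \ref{fractal} we return to invariant sets and convert these results into bounds on their dimension. The Conclusions list what remains open.

\section{Bell's Theorem and the Size of the Gaps}
\label{gaps}

Consider $N\ge2$ experimenters. The $i$th chooses a setting $x_i$ and obtains an outcome $a_i$, both from finite sets. Their statistics form a \emph{behaviour} $P(a|x)$, where $a=(a_i)$ and $x=(x_i)$. It is \emph{quantum}, with local dimensions $d_1,\dots,d_N$, if it arises from local POVMs on a state of $\bigotimes_i\mathbb C^{d_i}$. Logarithms are natural throughout.

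A \emph{deterministic local model} of $P$ consists of responses $a_i=A_i(\lambda,x_i)$ and distributions $\rho_{\rm Bell}(\lambda|x)$ that reproduce $P$. Behaviours that have such a model with $\rho_{\rm Bell}$ independent of $x$ are \emph{Bell-local}. They form a polytope $\mathcal L$. Following \cite{HHP,Palmer21}, the model is \emph{supermeasured} if
\begin{equation}
\rho_{\rm Bell}(\lambda|x)=\rho(\lambda)\,\mu(\lambda|x),\qquad
\mu(\lambda|x)=\eta^{-1}\,1_{\Lambda_x}(\lambda),\qquad \rho(\Lambda_x)=\eta .
\end{equation}
Here $\rho$ does not depend on the settings, and $\Lambda_x$ is the set of hidden variables that are lawful together with $x$. We call $\eta$ the \emph{lawful fraction}. Since $\eta$ is the same for every $x$, discarding the unlawful states does not bias the choice of settings.

In \cite{Palmer21}, a lawful state becomes unlawful whenever one experimenter's setting is changed. Applied to $M$ settings, this rule makes $M$ of the sets $\Lambda_x$ disjoint, so that $\eta\le1/M$. Our models have lawful fractions bounded below independently of the number of settings.

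We use two measures of cost. For any nonnegative array $P$, let
\begin{equation}
R(P)=\min\{R:\ P\le RL\ \text{entrywise for some }L\in\mathcal L\}.
\end{equation}
For a behaviour $P$, let $\mathcal C(P)$ be the infimum, over \emph{all} deterministic local models, of $\sup_\pi\MI(\lambda:x)$. Here $\MI$ is mutual information and $\pi$ ranges over distributions of the joint setting. This is the measurement dependence capacity of \cite{BG,Hall16}. The next lemma collects standard arguments; the relative entropy in (iii) is the statistical strength of \cite{DGG}.

\begin{lemma}\label{basic}
Let $P$ be a behaviour.
\begin{enumerate}
\item[(i)] The largest lawful fraction of a supermeasured model of $P$ is $1/R(P)$.
\item[(ii)] $R(P)=\sup_G\langle G,P\rangle/\max_{L\in\mathcal L}\langle G,L\rangle$, over nonzero arrays $G\ge0$.
\item[(iii)] $\mathcal C(P)\le\ln R(P)$. For every deterministic local model of $P$ and every $\pi$,
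\begin{equation}\label{strength}
\MI(\lambda:x)\ \ge\ S(\pi,P):=\min_{L\in\mathcal L}\sum_x\pi(x)\,\KL\big(P(\cdot|x)\,\|\,L(\cdot|x)\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a supermeasured model, the Bell-local behaviour $L$ generated by $\rho$ satisfies $L\ge\eta P$. Conversely, suppose $P\le RL$. Take $\lambda=(s,r)$, where $s$ is a random deterministic strategy generating $L$ and $r$ is independent and uniform on $[0,1]$. Declare $\lambda$ lawful with $x$ when
\begin{equation}\label{rule}
r\le\frac{P(a|x)}{R\,L(a|x)},\qquad a=s(x).
\end{equation}
The probability of being lawful and giving $a$ is then $P(a|x)/R$.

(ii) The inequality $\ge$ is immediate. If $0<R'<R(P)$, separate $P$ from the closed convex set $\{Q:Q\le R'L\text{ for some }L\in\mathcal L\}$. The separating functional is nonnegative because this set is unbounded below in every coordinate.

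(iii) We have $\MI(\lambda:x)=\sum_x\pi(x)\KL(\rho_{\rm Bell}(\cdot|x)\|\bar\rho)$, where $\bar\rho$ is the marginal of $\lambda$. Replacing $\bar\rho$ by $\rho$ can only increase this sum, and in a supermeasured model gives $\ln(1/\eta)$. Applying the response functions to both arguments can only decrease it, and gives (\ref{strength}).
\end{proof}

Up to scale, the arrays $G\ge0$ are the nonlocal games, with a referee who may use private randomness. So $R(P)$ is the largest factor by which $P$ can outperform every classical strategy in a game.

Let $R_{N,d}$ and $\mathcal C_{N,d}$ be the suprema of $R(P)$ and $\mathcal C(P)$ over $N$-party quantum behaviours with local dimensions at most $d$. Put
\begin{equation}
B(s)=\sum_{j\ge0}\frac{s^{2j}}{j!^2},\qquad \kappa=\min_{s>0}\frac{B(s)}{s^2}\approx2.102 .
\end{equation}
Thus $B(s)$ is the Bessel function $I_0(2s)$. The minimum occurs near $s^2=1.67$.

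\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] Every quantum behaviour has $R(P)\le\sqrt D$, where $D=d_1\cdots d_N$.
\item[(b)] As $d\to\infty$,
\[
R_{2,d}=(1+o(1))\,\frac{d}{\kappa\ln^2d}.
\]
\item[(c)] There is an absolute constant $K$ such that, for all $N\ge2$ and $d\ge3$,
\[
\frac N2\ln d-KN\ln\ln d\ \le\ \mathcal C_{N,d}\ \le\ \ln R_{N,d}\ \le\ \frac N2\ln d .
\]
\end{enumerate}
\end{theorem}

How does this compare with earlier work? For two parties, Junge et al.\ \cite{JPPVW} proved $R_{2,d}=O(d)$. Buhrman, Regev, Scarpa and de Wolf \cite{BRSW} obtained $\Omega(d/\ln^2d)$ from the Khot--Vishnoi game \cite{KV}, and asked whether a better game exists. For the maximally entangled state alone, Palazuelos \cite{Pal} proved the upper bound $O(d/\sqrt{\ln d})$, and deduced $O(d/\ln d)$ for projective measurements from \cite{Almeida}. That state was known to be optimal for games up to a logarithmic factor \cite{JP}. Part (b) closes the gap for ratios of winning probabilities, over all states and POVMs, and identifies the constant.

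For $N$ parties, the best general upper bound that we know of is Loubenets' $(2d-1)^{N-1}$ \cite{Loubenets}. Parts (a) and (c) show that the true exponent for games is $N/2$. These earlier upper bounds also cover Bell functionals with coefficients of both signs; ours do not.

For measurement dependence, Hall \cite{Hall16} proved the bound $2\ln d$ for Hermitian observables on two systems, and the bound of \cite{JPPVW} implies $\ln d+O(1)$. Exact minima of a different, variational measure have recently been found for GHZ--Mermin correlations \cite{Alai}. We know of no earlier lower bound that determines the leading term of $\mathcal C_{N,d}$ for any $N$. For two parties, (b) and (c) give $\mathcal C_{2,d}=\ln d-\Theta(\ln\ln d)$.

\section{Tensor Norms and a Universal Supermeasured Model}
\label{universal}

We begin with part (a). The function $R$ is convex and does not increase when an experimenter merges outcomes. It therefore suffices to treat pure states and POVMs with rank-one elements $|e^{x_i}_{a_i}\rangle\langle e^{x_i}_{a_i}|$. Fix these POVMs. For any vector $\psi$, normalised or not, write
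\[
e^x_a=\bigotimes_ie^{x_i}_{a_i},\qquad P_\psi(a|x)=|\langle e^x_a|\psi\rangle|^2,\qquad \|\psi\|_*=\sqrt{R(P_\psi)}.
\]

The useful fact is that $\|\cdot\|_*$ obeys the triangle inequality. Indeed, if $P_{\psi_j}\le c_j^2L_j$ with $L_j\in\mathcal L$ and $c_j\geq 0$, then by Cauchy--Schwarz
\[
P_{\psi_1+\psi_2}\le\big(c_1\sqrt{L_1}+c_2\sqrt{L_2}\big)^2\le(c_1+c_2)^2\,\frac{c_1L_1+c_2L_2}{c_1+c_2},
\]
and the last fraction lies in $\mathcal L$. Models for separate vectors can thus be combined into a model for their superposition.

The injective norm $\|\psi\|_\varepsilon$ is the largest value of $|\langle\phi|\psi\rangle|$ over unit product vectors $\phi$. Its dual, the projective norm $\|\psi\|_\wedge$, is the least value of $\sum_j|c_j|$ over expansions $\psi=\sum_jc_j\phi_j$ in unit product vectors. We have
\begin{equation}\label{twonorms}
\|\psi\|_*\le\|\psi\|_\wedge,\qquad \|\psi\|_*\le\sqrt D\,\|\psi\|_\varepsilon .
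\end{equation}
The first inequality holds because product states give Bell-local behaviours. The second holds because $P_\psi\le D\|\psi\|_\varepsilon^2L_0$, where $L_0(a|x)=\prod_i\|e^{x_i}_{a_i}\|^2/d_i$ is Bell-local.

Now let $\psi$ be a unit vector and $\delta>0$. Let $\psi_2$ be the point nearest to $\psi$, in Hilbert norm, of the convex set $\{\phi:\|\phi\|_\varepsilon\le\delta\}$. Put $\psi_1=\psi-\psi_2$. The nearest point maximises $\mathrm{Re}\langle\psi_1|\phi\rangle$ over this set. Hence
\[
\delta\|\psi_1\|_\wedge=\mathrm{Re}\langle\psi_1|\psi_2\rangle\le\tfrac14\|\psi_1+\psi_2\|^2=\tfrac14 .
\]
By (\ref{twonorms}), $\|\psi\|_*\le1/(4\delta)+\delta\sqrt D$. The choice $\delta=\frac12D^{-1/4}$ gives $\|\psi\|_*\le D^{1/4}$. This proves (a), and with Lemma \ref{basic} it proves the upper bounds in (c). \qed

\section{Gaussian Thresholds and the Optimal Two-Party Model}
\label{gauss}

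For two systems we can do better. Each experimenter will select an outcome whose vector has an unusually large overlap with a shared Gaussian vector. Related rules appear in local models of noisy states \cite{Almeida} and in algorithms for unique games \cite{CMM}. The work lies in controlling the normalisation, uniformly over POVMs, without losing a constant factor.

Consider first the maximally entangled state $d^{-1/2}\sum_j|jj\rangle$. For given settings, write Alice's POVM elements as $d\alpha_a|u_a\rangle\langle u_a|$ and Bob's as $d\beta_b|\bar v_b\rangle\langle\bar v_b|$, with unit vectors and positive weights. Then
\begin{equation}\label{born}
\sum_a\alpha_a=1,\qquad\sum_a\alpha_a|u_a\rangle\langle u_a|=\frac1d,\qquad P(a,b)=d\,\alpha_a\beta_b|\langle u_a|v_b\rangle|^2,
\end{equation}
and the first two identities also hold for Bob.

Let $g$ be a standard complex Gaussian vector in $\mathbb C^d$, so that $|\langle u|g\rangle|^2$ is exponential with mean one for each unit vector $u$. Put $t=\ln d-\ln\ln d$ and
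\[
f_u=e^t\,1\{|\langle u|g\rangle|^2>t\},\qquad W=\sum_a\alpha_af_{u_a},\qquad W'=\sum_b\beta_bf_{v_b}.
\]
Alice outputs $a$ with probability $\alpha_af_{u_a}/W$, and Bob outputs $b$ with probability $\beta_bf_{v_b}/W'$. If a denominator vanishes, that output is arbitrary. Absorbing their private randomness into the hidden variable, we obtain a Bell-local behaviour $L$.

Fix $a,b$ and write $u=u_a$, $v=v_b$, $\gamma=|\langle u|v\rangle|$ and $Z=\E f_uf_v$. The Laguerre polynomials $\ell_j$ satisfy the Hille--Hardy relation
\[
\E\big[\ell_j(|\langle u|g\rangle|^2)\,\ell_k(|\langle v|g\rangle|^2)\big]=\delta_{jk}\gamma^{2j}.
\]
Consequently
\begin{equation}\label{laguerre}
Z=\sum_{j\ge0}c_j(t)^2\gamma^{2j},\qquad c_j(t)=\int_0^\infty e^{-y}\ell_j(t+y)\,dy .
\end{equation}
Here $c_0=1$, so $Z\ge1$. Each $c_j$ is a polynomial with leading term $(-t)^j/j!$.

Let $\tilde\E$ denote expectation with respect to the probability density $\phi=f_uf_v/Z$. This amounts to conditioning on both thresholds being passed.

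\begin{lemma}\label{normal}
Both $\tilde\E W$ and $\tilde\E W'$ are at most $1+\epsilon_d$, where $\epsilon_d=3t\sqrt{2/d}+18/\ln d$.
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the span of $u$ and $v$. Take a unit vector $w$ and put $s=\|\Pi w\|$. We claim that $\tilde\E f_w\le e^{3ts}$. For $s=0$ this follows from independence.

For $s>0$, the conditional expectation $\E[f_w|\Pi g]$ is $U_sf$ evaluated at a standard complex Gaussian. Here $f(\zeta)=e^t1\{|\zeta|^2>t\}$, and $U_s$ is the Ornstein--Uhlenbeck operator with correlation $s$. Nelson's inequality \cite{Nelson} states that $\|U_sf\|_q\le\|f\|_{1+s^2(q-1)}$ for $q\ge1$. Since $\|f\|_r=e^{t(1-1/r)}\le e^{t(r-1)}$, we get $\|U_sf\|_q\le e^{ts^2q}$.

The density $\phi$ depends only on $\Pi g$ and is at most $e^{2t}$. Thus $\|\phi\|_{q'}\le e^{2t/q}$, where $q'$ is the conjugate exponent. H\"older's inequality with $q=2/s$ proves the claim.

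Also $f_w\le e^t$, so
\[
\tilde\E f_w\le\min(e^{3ts},e^t)\le1+3ts+9s^2e^t .
\]
For $3s\le1$ the last step holds because $(e^y-1-y)/y^2$ is increasing. For $3s>1$ it is immediate. Now take $w=u_{a'}$ and average with weights $\alpha_{a'}$. By (\ref{born}), the average of $s^2$ is at most $2/d$, so the average of $s$ is at most $\sqrt{2/d}$. Since $e^t=d/\ln d$, the bound for $W$ follows. The argument for $W'$ is the same.
\end{proof}

The function $1/(yy')$ is convex for $y,y'>0$. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
L(a,b)\ge\alpha_a\beta_b\,Z\;\tilde\E\frac1{WW'}\ge\frac{\alpha_a\beta_b\,Z}{(1+\epsilon_d)^2}.
\end{equation}
For fixed $J\ge2$, truncating (\ref{laguerre}) shows that, uniformly in $\gamma$,
\[
Z\ge(1-o(1))\,\kappa_J\,t^2\gamma^2,\qquad \kappa_J=\min_{s>0}\sum_{j=0}^J\frac{s^{2j-2}}{j!^2}.
\]
These minima lie in a fixed compact subinterval of $(0,\infty)$, because each sum is at least $s^{-2}+s^2/4$. The series converges uniformly there, so $\kappa_J\to\kappa$. Comparing (\ref{jensen}) with (\ref{born}), we obtain
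\begin{equation}\label{maxent}
P\le(1+o(1))\,\frac d{\kappa\ln^2d}\,L ,
\end{equation}
with an error term that depends only on $d$.

It remains to treat a general pure state. Write $\psi=\sum_j\sigma_j|jj\rangle$, with $\sigma_1\ge\dots\ge\sigma_d\ge\sigma_{d+1}=0$. Then
\[
\psi=\sum_{r=1}^d(\sigma_r-\sigma_{r+1})\Psi_r,\qquad\Psi_r=\sum_{j\le r}|jj\rangle .
\]
Always $\|\Psi_r\|_*\le r$, by (\ref{twonorms}). For $r>r_0=d/\ln^3d$, compress the POVMs to the first $r$ basis vectors and apply (\ref{maxent}) in dimension $r$. This gives $\|\Psi_r\|_*\le(1+o(1))\,r/(\sqrt\kappa\ln d)$, uniformly in $r$.

For every integer $k\le d$ we have $\sum_{r\le k}r(\sigma_r-\sigma_{r+1})\le\sum_{r\le k}\sigma_r\le\sqrt k$. The triangle inequality now yields
\[
\|\psi\|_*\le\sqrt{r_0}+(1+o(1))\frac{\sqrt d}{\sqrt\kappa\,\ln d}=(1+o(1))\frac{\sqrt d}{\sqrt\kappa\,\ln d}.
\]
This is the upper bound in (b). \qed

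\section{Complex Numbers and the Khot--Vishnoi Game}
\label{complex}

To prove the matching lower bound we modify the game analysed in \cite{BRSW}. Signs are replaced by complex phases, and the noise is chosen to correlate only their first harmonics. Recall that $\mathbb C_p$ consists of the amplitudes whose squared modulus is a multiple of $1/p$ and whose phase is a multiple of $2\pi/p$ \cite{Palmer21}. The state and measurement vectors below have all their coordinates in $\mathbb C_p$.

Let $p\ge2d$ be a multiple of $d$, let $\Omega$ be the group of $p$th roots of unity, and let $\Gamma=\Omega^d$. Associate with $z\in\Gamma$ the unit vector $d^{-1/2}\sum_jz_j|j\rangle$. Put $\chi_c(j)=e^{2\pi icj/d}$ and $\Theta=\{\omega\chi_c:\omega\in\Omega,\ c\in\mathbb Z_d\}$. Each coset of the subgroup $\Theta$ determines $d$ orthogonal rays, and hence a measurement.

Fix $s>0$ with $B(s)/s^2=\kappa$. Put $\tau=\ln d$ and $\gamma=s/\tau$, and take $d$ large. The referee draws $z$ uniformly from $\Gamma$. Independently, the referee draws $w\in\Gamma$ with independent coordinates of law
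\[
\Pr(w_j=\omega)=(1+2\gamma\,\mathrm{Re}\,\omega)/p .
\]
Alice receives $z\Theta$ and Bob receives $zw\Theta$. Each names a ray in their own coset. They win if these are the rays of $z\chi_c$ and $zw\chi_c$ for the same $c$.

Suppose they measure a maximally entangled state, with Bob using the complex conjugate basis. They then win with probability $\E|d^{-1}\sum_jw_j|^2\ge\gamma^2$.

A deterministic classical strategy selects subsets $A,A'\subset\Gamma$, namely the elements lying on the named rays. These have density $1/d$ and are invariant under global phases. With $F=d\,1_A$ and $F'=d\,1_{A'}$, the winning probability is $d^{-1}\E[F(z)F'(zw)]$.

Expand this in the characters of $\Gamma$. The mean of $w_j^e$ is $1$ for $e\equiv0$, is $\gamma$ for $e\equiv\pm1$, and is zero otherwise, modulo $p$. So only the characters $z^S\bar z^T=\prod_{i\in S}z_i\prod_{k\in T}\bar z_k$ with $S,T$ disjoint contribute. Phase invariance and $p>d$ force $|S|=|T|$. Let $F_j$ be the projection of $F$ onto these characters with $|S|=|T|=j$, and define $F_j'$ likewise. These are real functions, $F_0=F_0'=1$, and
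\begin{equation}\label{levels}
\E[F(z)F'(zw)]=\sum_{j\ge0}\gamma^{2j}\,\E[F_jF'_j].
\end{equation}

We bound each level by counting pairings, a classical method for polynomials in independent variables (see, e.g., \cite{Major}). It relies on the following \emph{contraction bound}. If several arrays are multiplied and summed over all indices, and each index occurs in exactly two different arrays, then the result is at most the product of their Euclidean norms in modulus. To see this, merge the arrays two at a time, summing over their shared indices and applying Cauchy--Schwarz.

\begin{lemma}\label{moment}
Let $Q$ be a real-valued combination of the characters $z^S\bar z^T$ with $S,T$ disjoint and $|S|=|T|=j\ge1$. If $\E Q^2=1$ and $q<p$ is a positive even integer, then $\E Q^q\le(jq)!/j!^q$.
\end{lemma}

\begin{proof}
Write
\[
Q=\sum h(i_1,\dots,i_j;k_1,\dots,k_j)\,z_{i_1}\cdots z_{i_j}\bar z_{k_1}\cdots\bar z_{k_j},
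\]
where $h$ is symmetric within each group of indices and vanishes when any two indices coincide. Each character appears $j!^2$ times, so $\|h\|_2=1/j!$.

In a term of $Q^q$ each variable occurs at most $q<p$ times. The term therefore has mean zero unless its $jq$ unbarred indices can be paired with equal barred indices. Thus $\E Q^q$ is at most a sum, over $(jq)!$ pairings, of contractions of $q$ copies of $|h|$. A pairing that joins two indices of the same copy contributes zero. Every other pairing contributes at most $\|h\|_2^q$.
\end{proof}

Take $q=2\lceil\tau/(2j)\rceil<p$ and $k=jq$, so that $\tau\le k\le\tau+2j$. If $F_j\neq0$, apply H\"older's inequality and Lemma \ref{moment} with $Q=F_j/\|F_j\|_2$:
\[
\|F_j\|_2=\E[FQ]\le d^{1/q}\|Q\|_q\le\frac{(e^\tau k!)^{j/k}}{j!}.
\]
For fixed $j$, Stirling's formula gives $(e^\tau k!)^{1/k}=(1+o(1))\tau$. Hence $\gamma^j\|F_j\|_2\le(1+o(1))s^j/j!$.

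For all $j$ we have $(e^\tau k!)^{1/k}\le e(\tau+2j)$ and $j!\ge(j/e)^j$. Therefore
\[
\gamma^j\|F_j\|_2\le\big(e^2(s/j+2\gamma)\big)^j ,
\]
which is at most $2^{-j}$ once $j\ge4e^2s$ and $\gamma\le1/(8e^2)$. The same bounds hold for $F'_j$, and none depends on the strategy. By dominated convergence, (\ref{levels}) is at most $B(s)+o(1)$.

The classical winning probability is thus at most $(B(s)+o(1))/d$, while the quantum one is at least $s^2/\ln^2d$. By Lemma \ref{basic}(ii), this completes the proof of (b). \qed

\section{Measurement Dependence and Rings of Entangled Pairs}
\label{ring}

The quantum players win the preceding game only rarely. A large ratio of winning probabilities therefore does not by itself give a large mutual information. For (c) we need an experiment in which \emph{typical} quantum outcomes are very unlikely classically.

We obtain one by replacing the independent noise with noise that looks independent on small sets of coordinates but has a concentrated Fourier spectrum. The ingredients are a small-bias set \cite{NN} and a Gaussian field. Pseudorandom substitutes for independent noise were used for a different purpose in \cite{Barak}. We then place copies of the game on the edges of a network, as was done for the Khot--Vishnoi game in \cite{Amr,Mieth}.

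Let $m=2^n$ be the largest power of two with $m^2\le d$. We may assume $n\ge16$, since for smaller $d$ the claim is trivial when $K$ is large. Let $V=\mathbb F_2^n$, and let $\ell$ be the power of two with $n\le\ell<2n$. In this section $\Omega$ is the group of $\ell$th roots of unity, $\Gamma=\Omega^V$, and $\chi_c(j)=(-1)^{c\cdot j}$. Write $\hat w(c)=m^{-1}\sum_jw_j\chi_c(j)$, and let $\mathsf H$ denote entropy.

\begin{lemma}\label{noise}
There is a random element $w$ of $\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] For $S\subset V$ and exponents $e_j\not\equiv0\pmod\ell$,
\[
\Big|\E\prod_{j\in S}w_j^{e_j}\Big|\le\max\{(2n)^{-|S|},\,1/m\}.
\]
\item[(ii)] If $w'$ is an independent copy of $w$, the probability distribution $\nu(c)=\E|\widehat{\bar ww'}(c)|^2$ on $V$ has $\mathsf H(\nu)=O(\ln n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=2n^{15}$. Choose $c_1,\dots,c_k\in V$ such that $\Sigma(h)=k^{-1}\sum_l\chi_{c_l}(h)$ satisfies $|\Sigma(h)|\le n^{-7}$ for all $h\ne0$. By Hoeffding's inequality, a random choice fails with probability at most $2me^{-n}<1$.

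With independent standard real Gaussians $g_l$, put $G_j=k^{-1/2}\sum_lg_l\chi_{c_l}(j)$. Then $\E G_jG_{j'}=\Sigma(j+j')$. Let $\mathsf F$ be the standard normal distribution function, and define
\[
\Phi(y)=e^{2\pi i\mathsf F(y)},\qquad\Phi_\ell(y)=e^{2\pi i\lceil\ell\mathsf F(y)\rceil/\ell}.
\]
Each $\Phi_\ell(G_j)$ is uniform on $\Omega$. Independently for each $j$, set $w_j=\Phi_\ell(G_j)$ with probability $1-1/n$, and otherwise draw $w_j$ afresh, uniformly from $\Omega$.

(i) The resampling multiplies the expectation by $(1-1/n)^{|S|}$. If $|S|>n^2$, this factor is at most $e^{-n}\le1/m$.

Suppose $1\le|S|\le n^2$, and put $\delta=n^{-5}$. By diagonal dominance, the covariance matrix of $(G_j)_{j\in S}$ is at least $1-\delta$ times the identity. We may therefore write $G_j=X_j+Y_j$ on $S$. Here the $X_j$ are independent $N(0,1-\delta)$ variables, independent of $Y$, and each $Y_j$ is $N(0,\delta)$.

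The function $\Phi_\ell^{e_j}$ has modulus one and has mean zero under $N(0,1)$. By Pinsker's inequality,
\[
|\E\,\Phi_\ell(X_j+y)^{e_j}|\le\sqrt{2\,\KL\big(N(y,1-\delta)\,\|\,N(0,1)\big)}=\sqrt{y^2-\delta-\ln(1-\delta)}\le|y|+\delta .
\]
Condition on $Y$, then use H\"older's inequality and the bound $\|N(0,1)\|_r\le\sqrt r$. The expectation in (i) has modulus at most
\[
\E\prod_{j\in S}(|Y_j|+\delta)\le\big(\sqrt{\delta|S|}+\delta\big)^{|S|}\le(2n^{-3/2})^{|S|}\le(2n)^{-|S|},
\]
where the last step uses $n\ge16$.

(ii) Let $\nu_0(c)=\E|\hat w(c)|^2$. Its Fourier transform $\sum_c\nu_0(c)\chi_c(h)$ is the autocorrelation $\E w_j\bar w_{j+h}$. For $h\ne0$, Mehler's formula gives
\[
\E w_j\bar w_{j+h}=(1-1/n)^2\sum_{r\ge0}W_r\,\Sigma(h)^r .
\]
Here $W_r$ is the squared modulus of the $r$th normalised Hermite coefficient of $\Phi_\ell$, and $\sum_rW_r=1$. The autocorrelation of $\bar ww'$ is the square of this one. Hence $\nu=\nu_0*\nu_0$ and $\mathsf H(\nu)\le2\mathsf H(\nu_0)$.

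The formula also shows how to sample $\nu_0$. With probability $1-(1-1/n)^2\le2/n$, choose $c$ uniformly from $V$. Otherwise draw $r$ with probability $W_r$, and add $r$ independent uniform choices from $c_1,\dots,c_k$. Condition on which case occurs and on $\min(r,n)$. Since $\ln m\le n\ln k$,
\[
\mathsf H(\nu_0)\le\ln2+\ln(n+1)+\frac2n\ln m+\ln k\sum_rW_r\min(r,n).
\]
To bound the last sum, write $\Phi_\ell=\Phi+(\Phi_\ell-\Phi)$. The Hermite weights of $\Phi$, multiplied by $r$, sum to $\E|\Phi'|^2\le2\pi$. Also $|\Phi_\ell-\Phi|\le2\pi/\ell$. Therefore
\[
\sum_rW_r\min(r,n)\le4\pi+2n(2\pi/\ell)^2<18 .
\]
As $\ln k=O(\ln n)$, this proves (ii).
\end{proof}

For a function $F$ on $\Gamma^2$, put $(TF)(z,z')=\E F(zw,z'w')$. We claim that if $A\subset\Gamma^2$ has density $m^{-2}$, then
\begin{equation}\label{expand}
\|T1_A\|_2\le\sqrt5\,m^{-2}.
\end{equation}
Let $T_\theta$ multiply each character that depends on exactly $r$ coordinates by $\theta^r$. We use the general hypercontractivity theorem \cite[Chapter 10]{ODonnell}. On a product of uniform $\ell$-point spaces it gives, for $q>2$,
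\[
\|T_\theta F\|_2\le\|F\|_{q'}\quad\text{whenever}\quad0\le\theta\le(q-1)^{-1/2}\,\ell^{1/q-1/2}.
\]
The values $q=2n$ and $\theta=1/(2n)$ qualify. For $F=m^21_A$ they give $\|T_\theta F\|_2\le m^{2/q}=2$.

By Lemma \ref{noise}(i), the eigenvalue of $T$ on a character depending on $r$ coordinates has modulus at most $\max(\theta^r,1/m)$. Hence
\[
\|TF\|_2^2\le\|T_\theta F\|_2^2+m^{-2}\|F\|_2^2\le5,
\]
which is (\ref{expand}).

Now arrange the experimenters in a ring, indexed modulo $N$. For each $i$, experimenters $i$ and $i+1$ share a maximally entangled pair of dimension $m$. Each experimenter thus holds a system of dimension $m^2\le d$. As before, each coset of $\Theta=\{\omega\chi_c:\omega\in\Omega,\ c\in V\}$ defines a measurement with $m$ rays.

For each pair $i$, the referee independently draws a uniform $z_i\in\Gamma$ and two independent noise vectors $w_i,w'_i$. Experimenter $i$ measures one half in the basis $z_iw_i\Theta$. Experimenter $i+1$ measures the other half in the conjugate of the basis $z_iw'_i\Theta$. The experimenters are told only these cosets. This defines a distribution $\pi$ of settings and a quantum behaviour $P$.

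The referee, who knows the representatives, identifies the two observed rays as those of $z_iw_i\chi_{\alpha_i}$ and $z_iw'_i\chi_{\beta_i}$. Under $P$, the pairs $(\alpha_i,\beta_i)\in V^2$ are independent, each with law $\nu(\alpha+\beta)/m$. Their joint entropy is $N(\ln m+\mathsf H(\nu))$.

A deterministic classical strategy for experimenter $i$ selects a set $A_i\subset\Gamma^2$ of density $m^{-2}$. The probability of any prescribed list $(\alpha_i,\beta_i)_i$ is then
\[
\E\prod_i(T1_{A_i})(z_i\chi_{\alpha_i},\,z_{i-1}\chi_{\beta_{i-1}})\ \le\ \prod_i\|T1_{A_i}\|_2\ \le\ (\sqrt5/m^2)^N .
\]
The first inequality is the contraction bound, since each $z_i$ occurs in exactly two factors. By convexity, the final bound holds for every $L\in\mathcal L$.

The list is computed from the outcomes and from the referee's variables, whose law is the same under $P$ and $L$. Relative entropy does not increase under this processing. If a distribution has all its probabilities at most $\epsilon$, the relative entropy of any other distribution with respect to it is at least $\ln(1/\epsilon)$ minus that other distribution's entropy. Therefore
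\begin{equation}\label{lower}
S(\pi,P)\ge N\ln\frac{m^2}{\sqrt5}-N\big(\ln m+\mathsf H(\nu)\big)\ge\frac N2\ln d-KN\ln\ln d ,
\end{equation}
where we used $m>\sqrt d/2$ and Lemma \ref{noise}(ii). Together with (\ref{strength}), this completes the proof of Theorem \ref{main}. \qed

\section{Fractal Invariant Sets and Their Dimension}
\label{fractal}

We now translate these results into the $p$-adic language of IST. Describe one run of an experiment by a symbol $(\xi,\lambda)$ from a product of two finite sets, with $p$ symbols in all. The seed $\xi$ fixes the settings $x(\xi)$, and the outcomes are $A_i(\lambda,x_i)$.

A history of runs is then a string of base-$p$ digits, that is, a point of $\mathbb Z_p$. Two histories are at distance $p^{-k}$ if they share exactly their first $k$ digits, so $\mathbb Z_p$ has Hausdorff dimension one. Time evolution is the shift.

A closed shift-invariant set $I\subset\mathbb Z_p$ has dimension $\dim I=h(I)/\ln p$, where $h(I)$ is its topological entropy \cite{Furstenberg}. We measure its gaps by
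\[
\Delta(I)=(1-\dim I)\ln p=\ln p-h(I).
\]
We say that $I$ \emph{realises} $(\pi,P)$ if it carries an invariant probability measure of entropy $h(I)$ under which the settings and outcomes of a run have law $\pi(x)P(a|x)$. This makes precise the idea that the statistics come from the geometry of the set itself.

\begin{theorem}\label{sets}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\pi$ and $P$ have rational entries. For every sufficiently divisible $p$, there is a self-similar set $I\subset\mathbb Z_p$ that realises $(\pi,P)$ through its normalised Hausdorff measure and has $\Delta(I)=\ln R(P)$.
\item[(b)] For all $N\ge2$ and $d\ge3$ there are a distribution $\pi$ and a quantum behaviour $P$, with local dimensions at most $d$, with the following property. Whatever the value of $p$, every invariant set realising $(\pi,P)$, or a sufficiently close pair, has
\[
\Delta(I)\ge\frac N2\ln d-KN\ln\ln d-1 .
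\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The number $R=R(P)$ solves a linear program with rational data. So $R$, the weights of the deterministic strategies and the thresholds in (\ref{rule}) can all be taken rational. After clearing denominators, $\lambda$ is uniform on a finite set $\Lambda$, and each $\Lambda_x$ has $|\Lambda|/R$ elements. Duplicating labels multiplies $|\Lambda|$ by any integer we wish. Choose a finite set of seeds whose uniform distribution induces $\pi$.

Call the digit $(\xi,\lambda)$ lawful if $\lambda\in\Lambda_{x(\xi)}$. There are $p/R$ lawful digits. The set $I$ of strings of lawful digits is self-similar, with $h(I)=\ln(p/R)$. Its normalised Hausdorff measure makes the digits independent and uniform among the lawful ones. Under this measure $\xi$ is uniform, and $\lambda$ given $\xi$ is uniform on $\Lambda_{x(\xi)}$. The statistics are therefore $\pi(x)P(a|x)$.

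(b) Suppose $I$ realises $(\pi',P')$. The entropy of an invariant measure is at most the entropy of one digit, so
\[
h(I)\le\mathsf H(\xi,\lambda)\le\ln p-\MI(\lambda:\xi)\le\ln p-\MI(\lambda:x).
\]
By (\ref{strength}), $\Delta(I)\ge S(\pi',P')$. The function $S$ is lower semicontinuous, being the minimum over the compact set $\mathcal L$ of a jointly lower semicontinuous function. Now apply (\ref{lower}).
\end{proof}

States over $\mathbb C_p$ give rational probabilities, so part (a) applies to them. The function $R$ is continuous, by linear programming duality. Hence rational behaviours that converge to a quantum one are realised with $\Delta(I)\le\frac12\ln D+o(1)$.

Part (b) shows that no sufficiently accurate approximation to quantum mechanics can do substantially better. It allows arbitrary correlations between runs, and makes no assumption that $I$ is computable. Non-computability therefore cannot make the gaps smaller.

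\section{Conclusions}

The proposal of \cite{Palmer21} is that gaps in state space can reconcile quantum correlations with determinism and local responses. We have constructed such models for every finite-dimensional Bell experiment and found how large the gaps must be. For two systems the optimal lawful fraction is $(\kappa+o(1))(\ln d)^2/d$. For any number of systems, half a bit of measurement dependence per qubit is always enough, and that much is needed asymptotically as the local dimension grows.

The lower bound shows that the very small cost found for the singlet is not representative. In the experiment of Section \ref{ring}, the variables that determine the outcomes carry almost half a bit per qubit about the settings. This holds in every deterministic local model, however $\rho_{\rm Bell}$ is divided between $\rho$ and $\mu$.

As in IST, our lawful sets are global constraints that involve all the settings. We have not derived them from dynamics in space-time, and we make no claim about the cosmological or gravitational proposals of \cite{Palmer21}.

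Several mathematical questions remain. For $N\ge3$, our bounds on $R_{N,d}$ differ by a factor $(\ln d)^{O(N)}$, and the exact cost with one qubit per experimenter is unknown. The distribution of settings in (\ref{lower}) is correlated between experimenters, as the definition of capacity allows; independent settings may be cheaper. Finally, we do not know whether the order $d/\ln^2d$ also bounds the violation of Bell functionals with coefficients of both signs.

\section*{Data Availability Statement}
This work is purely mathematical and used no data or simulations.

\end{document}
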